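\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}^{1,2}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The Malliavin--Stein bounds from a single Markov kernel}\\~\\
{\small Claude. Autonomous unpublished manuscript}
\end{center}

{\small\noindent{\bf Abstract:} We give a short proof of the theorem of Nourdin and Peccati on the normal approximation of functionals of a Gaussian process. The derivative at $x$ of the solution to Stein's equation with test function $h$ equals $E[h(x)-h(Y_x)]$, where $Y_x$ has mean $x$ and variance $1$. This fact is checked by inserting $h(y)=1,y,y^2$, and it replaces all the estimates on Stein's equation used in the original argument. The Wasserstein, Fortet--Mourier, Kolmogorov and total variation bounds follow together, with constant $1$ and without assuming a density. The same device proves the companion theorem on Gamma approximation.}

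\section{Introduction and overview}

\subsection{Motivations}

Let $Z\sim\mathscr N(0,1)$, and let $F$ be an integrable random variable. We consider distances of the form $\sup_h|E[h(F)]-E[h(Z)]|$. The \textsl{total variation} distance $d_{\rm TV}$ corresponds to indicators of Borel sets, and the \textsl{Kolmogorov} distance $d_{\rm Kol}$ to indicators of half-lines. The \textsl{Wasserstein} distance $d_{\rm W}$ corresponds to $1$-Lipschitz functions, and the \textsl{Fortet--Mourier} distance $d_{\rm FM}$ to functions with $\|h\|_\infty+\|h\|_{\rm Lip}\le1$. In particular, $d_{\rm Kol}\le d_{\rm TV}$ and $d_{\rm FM}\le d_{\rm W}$.

Suppose now that $F\in\D$ is a centered functional of an isonormal Gaussian process (the notation is recalled in Section \ref{S:Mall}), and put
\[
\Gamma=\langle DF,-DL^{-1}F\rangle_\HH,\qquad \Delta=E[(1-\Gamma)^2]^{1/2}\in[0,\infty].
\]
The main theorem of Nourdin and Peccati \cite[Theorem 3.1]{NP09} states that
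\begin{equation}\label{NP}
d_{\rm W}(F,Z)\le\Delta,\quad d_{\rm FM}(F,Z)\le4\Delta,\quad
d_{\rm Kol}(F,Z)\le\Delta,\quad d_{\rm TV}(F,Z)\le2\Delta,
\end{equation}
the last two bounds under the assumption that $F$ has a density. Earlier forms of the total variation bound are due to Cacoullos, Papathanasiou and Utev \cite{CPU} and, for functions of Gaussian vectors, to Chatterjee \cite{Cha}. The purpose of this note is to prove all of (\ref{NP}) by one short computation. We quote only two textbook properties of the operator $D$, and no result from Stein's method.

\subsection{Stein's method}

Write $\varphi$ for the density of $Z$. Following Stein \cite{Stein}, one associates with a Borel function $h$ of polynomial growth the functions
\begin{equation}\label{fg}
f_h(x)=\frac1{\varphi(x)}\int_{-\infty}^x\big(h(y)-E[h(Z)]\big)\varphi(y)\,dy,\qquad
g_h(x)=h(x)-E[h(Z)]+xf_h(x).
\end{equation}
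Since $\varphi'(x)=-x\varphi(x)$, the function $f_h$ is a primitive of $g_h$; this is \textsl{Stein's equation}. An integration by parts reduces (\ref{NP}) to uniform bounds on $g_h$, and most of the length of a complete proof lies in these bounds.

In \cite[Lemma 1.2]{NP09} they are quoted from the literature, one for each distance. The monograph \cite[Ch.~3]{NP12} treats bounded functions, indicators of half-lines and Lipschitz functions by three separate arguments; see also \cite[Ch.~2]{CGS}. The shortest route to (\ref{NP}) that we know of uses two estimates,
\begin{equation}\label{two}
\|g_h\|_\infty\le\sup h-\inf h\qquad\mbox{and}\qquad\|g_h\|_\infty\le\|h\|_{\rm Lip}.
\end{equation}
Both are recorded by Rapin and Swan \cite[Section 1]{RS}, the second with its optimal constant $\sqrt{2/\pi}$. The first can be read from (\ref{fg}) and the Gaussian tail inequality. The usual proofs of the second start by establishing another formula for $f_h$, in terms of $h'$. This is done either through the Ornstein--Uhlenbeck semigroup, as in \cite{NP12}, or through iterated Gaussian tails, as in \cite{CGS,ES,RS}. The derivative of the new expression must then be estimated.

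\subsection{The basic approach}

We use no formula other than (\ref{fg}). For fixed $x$, the linear form $h\mapsto E[h(Z)]-xf_h(x)$ is positive, and it sends $1,y,y^2$ to $1,x,1+x^2$. It is therefore the law of a random variable $Y_x$ with mean $x$ and variance $1$, and
\[
g_h(x)=E[h(x)-h(Y_x)].
\]
Both inequalities in (\ref{two}) are now immediate.

\begin{rem}{\rm
\begin{enumerate}
\item The combination of Stein's equation with Malliavin integration by parts is the idea of \cite{NP09}, and we keep it. Integral kernels for Stein solutions are studied in great generality in \cite{ES,RS}, and the positivity just mentioned is the classical Mills inequality. The step that we have not found elsewhere is to deduce the Lipschitz estimate from the moments of the kernel that already handles bounded functions.
\item Our conclusion is slightly stronger than (\ref{NP}), but the contribution is the proof. The density assumption is removed in \cite[Theorem 5.2]{Nou}. The total variation bound is customarily stated with the factor $2$, but the constant $1$ also follows from the known inequalities (\ref{two}).
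\end{enumerate}}
\end{rem}

\subsection{Plan}

Section \ref{S:Mall} contains the integration by parts formula, and Section \ref{SS:Gauss} completes the proof of (\ref{NP}). Section \ref{SS:Gamma}, which is not needed for the main theorem, applies the same argument to Gamma laws.

\section{Elements of Malliavin calculus}\label{S:Mall}

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$. Denote by $J_q$ the projection of ${\rm L}^2(\sigma(X))$ onto the $q$th Wiener chaos, and by $D:\D\to{\rm L}^2(\Omega;\HH)$ the Malliavin derivative. We use the following two facts \cite[Propositions 1.2.2 and 1.2.3]{Nua}.
\begin{enumerate}
\item[(a)] A variable $G\in{\rm L}^2(\sigma(X))$ is in $\D$ if and only if $\sum_{q\ge1}qE[(J_qG)^2]<\infty$, and this sum is then $E\|DG\|_\HH^2$. By polarization, $E\langle DG,DH\rangle_\HH=\sum_{q\ge1}qE[J_qG\,J_qH]$ for $G,H\in\D$.
\item[(b)] If $G\in\D$ and $f$ is of class $\mathscr C^1$ with bounded derivative, then $f(G)\in\D$ and $Df(G)=f'(G)DG$.
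\end{enumerate}
By definition, $-L^{-1}F=\sum_{q\ge1}q^{-1}J_qF$. This variable is in $\D$ by (a), so $\Gamma$ is integrable whenever $F\in\D$. The next identity is the one used in \cite{NP09}, written for Borel functions.

\begin{lemma}\label{L:ibp}
Let $F\in\D$ be centered, let $g$ be a bounded Borel function, and let $f(x)=c+\int_0^xg(t)\,dt$ with $c\in\R$. Then $E[Ff(F)]=E[\Gamma g(F)]$.
\end{lemma}
{\bf Proof.} As $E[F]=0$, we may take $c=0$. If $g$ is continuous, then (b) and (a) give
\[
E[\Gamma g(F)]=E\langle Df(F),-DL^{-1}F\rangle_\HH=\sum_{q\ge1}E[J_q(f(F))\,J_qF]=E[Ff(F)].
\]
Since $\Gamma$ and $F^2$ are integrable, the identity is preserved under uniformly bounded pointwise limits of $g$. It therefore extends to every bounded Borel $g$. \fin

\section{Stein's equation as an average}

\subsection{Gaussian approximations}\label{SS:Gauss}

\begin{lemma}\label{L:ker}
For every $x\in\R$ there is a random variable $Y_x$ with $E[(Y_x-x)^2]=1$ such that, for every Borel function $h$ of polynomial growth,
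\begin{equation}\label{ker}
E[h(Y_x)]=E[h(Z)]-xf_h(x).
\end{equation}
\end{lemma}
{\bf Proof.} By (\ref{fg}), the right-hand side of (\ref{ker}) equals $E[h(Z)k_x(Z)]$, where
\begin{equation}\label{k}
\varphi(x)k_x(y)=
\begin{cases}
\varphi(x)-xP(Z>x)=E[(Z-x)_+]&\mbox{if }y\le x,\\
\varphi(x)+xP(Z\le x)=E[(x-Z)_+]&\mbox{if }y>x.
\end{cases}
\end{equation}
Here we used $\varphi(x)=E[Z\1_{Z>x}]=-E[Z\1_{Z\le x}]$. Thus $k_x\ge0$. For $h(y)=1,\,y,\,y^2$ one has $f_h(x)=0,\,-1,\,-x$, so the right-hand side of (\ref{ker}) equals $1,\,x,\,1+x^2$. Hence $k_x\varphi$ is a probability density with mean $x$ and variance $1$, and we let $Y_x$ have this density. \fin

\begin{thm}\label{T:main}
Let $F\in\D$ be centered, and let $d$ be any of $d_{\rm W}$, $d_{\rm FM}$, $d_{\rm Kol}$, $d_{\rm TV}$. Then
\[
d(F,Z)\le E|1-\Gamma|\le E[(1-\Gamma)^2]^{1/2}.
\]
In particular, the four bounds (\ref{NP}) hold.
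\end{thm}
{\bf Proof.} By (\ref{fg}) and (\ref{ker}), $g_h(x)=E[h(x)-h(Y_x)]$ for every $x$. If $h$ is an indicator, then $|g_h(x)|\le1$. If $h$ is $1$-Lipschitz, then $|g_h(x)|\le E|Y_x-x|\le1$. In both cases Lemma \ref{L:ibp} applies to $g_h$ and its primitive $f_h$, and
\[
\big|E[h(F)]-E[h(Z)]\big|=\big|E[g_h(F)-Ff_h(F)]\big|=\big|E[(1-\Gamma)g_h(F)]\big|\le E|1-\Gamma|.
\]
These two cases cover the four distances. The second inequality of the statement is Cauchy--Schwarz. \fin

\begin{rem}{\rm
The constant $1$ cannot be lowered for $d_{\rm TV}$. Indeed, if $F=\varepsilon X(e)$ with $\|e\|_\HH=1$, then $\Gamma=\varepsilon^2$, and both $d_{\rm TV}(F,Z)$ and $|1-\Gamma|$ tend to $1$ as $\varepsilon\to0$.}
\end{rem}

\subsection{Gamma approximations}\label{SS:Gamma}

Fix $\nu>0$, and let $N$ have the centered Gamma law, whose density $p(x)$ is proportional to $(x+\nu)^{\nu/2-1}e^{-x/2}$ on $(-\nu,\infty)$. Set $\tau(x)=2(x+\nu)$.

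For centered $F\in\D$ with a density, \cite[Theorem 3.11]{NP09} bounds $|E[h(F)]-E[h(N)]|$ by $K\,E[(\tau(F)-\Gamma)^2]^{1/2}$ over two classes of smooth $1$-Lipschitz functions. For one class, $K=\max\{1,1/\nu+2/\nu^2\}$. For the other, $\nu$ is an integer and $K=\max\{\sqrt{2\pi/\nu},1/\nu+2/\nu^2\}$. The proof relies on estimates from the theses of Luk and Pickett. D\"obler and Peccati \cite{DP} later obtained the Wasserstein bound with constant $\max\{1,2/\nu\}$. Put
\[
C_\nu=\max\big\{2/\nu,\ \min\{1,2/\sqrt\nu\}\big\}.
\]
Then $C_\nu\le\max\{1,2/\nu\}\le\max\{1,1/\nu+2/\nu^2\}$ for all $\nu>0$, and $C_\nu\le\sqrt{2\pi/\nu}$ for $\nu\ge1$. The next statement therefore contains both parts of \cite[Theorem 3.11]{NP09}.

\begin{thm}
If $F\in\D$ is centered, then $d_{\rm W}(F,N)\le C_\nu\,E|\tau(F)-\Gamma|$.
\end{thm}
{\bf Proof.} \underline{The kernel.} The function $w=\tau p$ satisfies $w'(x)=-xp(x)$, so $w(x)=E[N\1_{N>x}]$. For $x>-\nu$ and $h$ continuous on $(-\nu,\infty)$ with $E|h(N)|<\infty$, we now set
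\[
f_h(x)=\frac1{w(x)}\int_{-\nu}^x\big(h(y)-E[h(N)]\big)p(y)\,dy.
\]
Formula (\ref{k}) holds with $(N,w)$ in place of $(Z,\varphi)$, and $h(y)=1,\,y$ again give $f_h=0,\,-1$. Hence there is a random variable $Y_x>-\nu$ with mean $x$ such that
\begin{equation}\label{kerG}
E[h(Y_x)]=E[h(N)]-xf_h(x),\qquad \tau(x)f_h'(x)=E[h(x)-h(Y_x)].
\end{equation}
The second identity follows from the first by differentiating $wf_h$.

Write $U=Y_x+\nu>0$ and $u=E[U]=x+\nu$. Then $E|Y_x-x|=E|U-u|\le2u=\tau(x)$. If $\nu>4$, we also insert in (\ref{kerG}) the function $h(y)=2p'(y)/p(y)=(\nu-2)/(y+\nu)-1$. It has $E[h(N)]=0$ and $f_h(x)=1/u$, whence $(\nu-2)E[1/U]=\nu/u$. By Cauchy--Schwarz,
\[
(E|U-u|)^2\le E[U]\,E\big[(U-u)^2/U\big]=\frac{2u^2}{\nu-2}\le\frac{\tau(x)^2}{\nu}.
\]
Consequently, for every $\nu>0$ and every $1$-Lipschitz $h$, we have $|f_h'|\le\min\{1,2/\sqrt\nu\}$ on $(-\nu,\infty)$.

\smallskip
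\noindent\underline{Outside the support.} Fix a $1$-Lipschitz $h:\R\to\R$. As in \cite{NP09}, put $f_h(x)=(E[h(N)]-h(x))/x$ for $x\le-\nu$. By l'H\^opital's rule, $f_h$ is continuous at $-\nu$. On $(-\infty,-\nu]$ it is locally Lipschitz, with $|f_h(x)|\le E[N-x]/|x|=1$ and $|f_h'(x)|=|h'(x)+f_h(x)|/|x|\le2/\nu$ almost everywhere. Thus $f_h$ is a primitive of a Borel function $g$ such that $|g|\le C_\nu$ and
\begin{equation}\label{eqG}
h(x)-E[h(N)]=\tau(x)_+\,g(x)-xf_h(x)\quad\mbox{for every }x\in\R.
\end{equation}

\noindent\underline{Conclusion.} Let $T=E[\Gamma\,|\,F]$. For every Borel set $B$, Lemma \ref{L:ibp} gives $E[T\1_B(F)]=E[F\int_0^F\1_B(t)\,dt]\ge0$, so $T\ge0$ almost surely (this is the argument of \cite[Proposition 3.9]{NP09}). Therefore, by (\ref{eqG}), Lemma \ref{L:ibp} and Jensen's inequality,
\[
\big|E[h(F)]-E[h(N)]\big|=\big|E[(\tau(F)_+-T)g(F)]\big|\le C_\nu E|\tau(F)-T|\le C_\nu E|\tau(F)-\Gamma|.
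\]
\fin

\end{document}
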